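\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}

\title{Optimal Small Worlds in Space: Minimum Energy and a Cascade of Modular Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Optimal Small Worlds in Space}
\institute{}

\abstract{We analyse rigorously Brede's trade-off between synchronizability and cost of wire for networks whose nodes can move in space. For every network, two spatial clusters minimize the wire. For large sparse networks with $L$ links and large mean degree, optimal networks become modular at the weight $\beta_c=4/(L+4)$ of the wire, and we obtain the minimum energy together with its first correction in the mean degree. The modular phase contains an infinite cascade of structural transitions that accumulate at $\beta_c$. Between consecutive transitions every optimal network is regular and is a link-disjoint union of cliques, with exactly $r$ cliques through each node. At each transition $r$ changes by one. Uniform rings of five or more modules are not optimal in this limit.}

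\begin{document}
\maketitle

\section{Introduction}

Neural tissue, power grids and arrays of coupled devices have to keep many units in step while paying for every connection between them. For identical oscillators, the first demand is commonly measured by the ratio of the largest to the smallest nonzero Laplacian eigenvalue \cite{Pecora}. The second is measured by the total length of wire.

When wire is free, numerical minimization of this eigenratio gives homogeneous networks without modules \cite{Donetti}. The best possible eigenratio is the subject of a conjecture of Spielman; see \cite{Ma} for recent progress. When wire has a price and node positions are fixed, one finds small worlds with a power law distribution of link lengths \cite{MBR}.

Brede \cite{Brede} also allowed the nodes to move. Simulated annealing with $L=400$ links showed two regimes, separated by a transition at a weight $\beta\approx0.07$ of the wire. Cheap wire gave two spatial clusters and little network modularity. Costlier wire gave several modules, which were eventually arranged on a ring. This picture has entered the review literature \cite{Barthelemy}. Annealing cannot certify a global optimum, however, and we know of no later analytical solution.

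In this Letter we prove matching upper and lower bounds for large sparse networks of large mean degree. The transition to modularity exists and lies at $\beta_c=4/(L+4)$ (Theorem~\ref{T1}). Above it lie infinitely many further transitions, between which the local structure of all global optima is determined exactly (Theorem~\ref{T2}). For fixed $\beta$ we find the minimum energy to second order and show that every optimum is strongly clustered (Theorem~\ref{T3}).

\section{The Model}

We use the model of \cite{Brede}. A connected simple network with adjacency matrix $A$ has $N$ nodes and $L=kN/2$ links. We take $N$ even and $k$ an integer with $3\le k\le N-2$. The degrees are $d_v$, with maximum $\Delta$. The Laplacian $G$ has eigenvalues $0<\lambda_2\le\dots\le\lambda_N$ and eigenratio $e=\lambda_N/\lambda_2$. We write $\cE(f)=f^TGf$, and $J$ is an all-ones matrix.

The nodes have positions $x_i$ on a ring of adjustable circumference $D_{\max}$, with arc distances $d(i,j)$. The sum $\sum_{i<j}d(i,j)$ is held at $N^3/8$, its value for unit spacing. For $0<\beta<1$, links and positions are chosen to minimize
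\begin{equation}
E=\beta\frac WN+(1-\beta)e,\qquad W=\sum_{i<j}A_{ij}d(i,j).
\end{equation}
It is convenient to introduce
\begin{equation}
\gamma=\frac{\beta N}{8(1-\beta)},\qquad t=\frac1{\sqrt{\gamma k}}=\sqrt{\frac{4(1-\beta)}{\beta L}},
\end{equation}
so that $t=1$ at $\beta_c=4/(L+4)$. We define $\kappa$ by
\begin{equation}\label{kappa}
E_{\min}=\sqrt{\beta(1-\beta)(L+\kappa N/2)}.
\end{equation}

As in \cite{Brede}, $C$ is the mean local clustering coefficient \cite{SW}. The modularity $Q$ \cite{Girvan} is the maximum over partitions of $\sum_X(L_X/L-p_X^2)$, where module $X$ contains $L_X$ links and $p_X=\sum_{v\in X}d_v/2L$.

In asymptotic statements $\beta$ is bounded away from $1$, and we let first $N\to\infty$ and then $k\to\infty$. Thus $o(1)$ and $O(\cdot)$ refer to $k\to\infty$ with $N\ge N_0(k)$. The symbols $o_N(1)$ and $O_k(1)$ refer to $N\to\infty$ at fixed $k$.

\section{Results}

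\subsection{The arrangement in space}

We start with two facts that hold at every size. Let $\partial S$ be the set of links leaving a node set $S$, and put
\[
\sigma=\min_{0<|S|<N}\frac{N|\partial S|}{|S|(N-|S|)}.
\]
A minimizing $S$ is a \emph{sparsest cut}. The first lemma applies the familiar decomposition of a metric into cuts \cite{LLR}.

\begin{lemma}\label{space}
The least wire needed for a given network is $W=\sigma N^2/8$. It is attained by placing the two sides of a sparsest cut at antipodal points. If that cut is unique, every optimal placement uses exactly two points.
\end{lemma}

\pf Let $S_z$ be the set of nodes in the half circle that starts at $z$. Nodes $i,j$ are separated by $S_z$ for a set of $z$ of measure $2d(i,j)$. Hence
\[
W=\frac12\int|\partial S_z|\,dz\ge\frac\sigma{2N}\int|S_z|(N-|S_z|)\,dz=\frac{\sigma N^2}8 .
\]
Equality holds exactly when almost every nontrivial $S_z$ is a sparsest cut. This gives both remaining claims. \eop

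Space therefore drops out of the problem:
\begin{equation}\label{red}
\frac{E_{\min}}{1-\beta}=\min(\gamma\sigma+e)=2\sqrt{\gamma(k+\kappa)},
\end{equation}
where the minimum is over networks. By the inequality of arithmetic and geometric means, every optimal network has
\begin{equation}\label{opt}
\sigma e\le k+\kappa .
\end{equation}

Fix a sparsest cut $S$. Let $c_v$ count the links of $\partial S$ at $v$, and let $c$ be the mean of $c_u+c_v$ over the links $uv\in\partial S$. Clearly $c\ge2$.

\begin{lemma}\label{spec}
Every network satisfies $\sigma\ge\lambda_2$ and
\begin{equation}\label{key}
\sigma e\ge\lambda_N\ge k+2,\qquad \sigma e\ge\lambda_N+c-\lambda_2 .
\end{equation}
\end{lemma}

\pf The vector $f=1_S-|S|/N$ has zero sum and $\cE(f)=|\partial S|=\sigma\|f\|^2$. This gives the standard bound $\sigma\ge\lambda_2$, and so $\sigma e\ge\lambda_N$.

One always has $\lambda_N\ge\Delta+1$ \cite{Grone}, so $\lambda_N\ge k+2$ for irregular networks. A connected regular graph with least adjacency eigenvalue above $-2$ is complete or an odd cycle \cite{Doob}, which settles the regular case.

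Finally, $\|Gf\|^2=\sum_vc_v^2=c|\partial S|$. Dividing the Kantorovich-type inequality $f^T(G-\lambda_2I)(\lambda_NI-G)f\ge0$ by $|\partial S|$ gives $\lambda_N(1-\lambda_2/\sigma)\ge c-\lambda_2$. Now use $\sigma/\lambda_2\ge2-\lambda_2/\sigma$. \eop

In particular $\kappa\ge2$ at every size. For $2\le a\le b$, the Cartesian product of complete graphs $K_a$ and $K_b$ has $\sigma=\lambda_2=a$ and $\lambda_N=a+b=k+2$. It is therefore a global optimum at $\gamma=(a+b)/a^2$.

\subsection{Network modules}

The spectrum bounds the modularity from both sides.

\begin{lemma}\label{mod}
Every network has $Q\le1-1/e$. If $R=\lambda_N-k$ is bounded, then
\[
C\ge\frac1R-o(1),\qquad Q\ge\frac1{2R-1}-o(1).
\]
The last bound is reached with modules of at most $k+R$ nodes.
\end{lemma}

\pf For any module $X$,
\[
|\partial X|\ge\frac{\lambda_2}\Delta\min_\alpha\sum_vd_v(1_X(v)-\alpha)^2\ge\frac{2L}e\,p_X(1-p_X).
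\]
So the modularity of a partition is at most $(1-1/e)(1-\sum_Xp_X^2)$.

The matrix $M=\lambda_NI-G$ is positive semidefinite. It has $\tr M=RN$, $\tr AM=kN$ and $\tr AMA\le\tr A^3+\lambda_NRN$. The Cauchy--Schwarz inequality $(\tr AM)^2\le\tr M\,\tr AMA$ gives
\[
\tr A^3\ge N(k^2/R-R\lambda_N).
\]
The bound on $C$ follows from $C\ge\tr A^3/(N\Delta^2)$.

To construct modules we borrow the idea of min-hashing \cite{Broder}. Order the nodes at random, and group together the nodes that have the same earliest neighbour. Each group has at most $\Delta$ nodes, so $\sum_Xp_X^2=o_N(1)$. A link $uv$ lying in $\tau$ triangles falls inside a group with probability $\tau/(d_u+d_v-\tau)\ge\tau/(2\Delta-\tau)$. The last function is increasing and convex in $\tau$, and the mean of $\tau$ over links is $\tr A^3/(kN)\ge k/R-O(1)$. The expected fraction of internal links is thus at least $1/(2R-1)-o(1)$. \eop

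\subsection{Networks made of cliques}

Call a regular network an \emph{$r$-geometry} if its links are partitioned into cliques of more than $r$ nodes, with exactly $r$ cliques through each node. We refer to these cliques as \emph{lines}. If $B$ is the node--line incidence matrix, then $G=(k+r)I-BB^T$. There are fewer lines than nodes, so $\lambda_N=k+r$.

Our constructions use a theorem of Brito, Dumitriu and Harris \cite{BDH}. For fixed degrees $a,b\ge3$, the biadjacency matrix $H$ of a uniformly random simple bipartite $(a,b)$-biregular graph has second singular value at most $\sqrt{a-1}+\sqrt{b-1}+o_N(1)$, with probability tending to one. We only need the bound $\sqrt a+\sqrt b$.

Let $\Gamma(a,b)$ be the line graph of such a bipartite graph. It is a $2$-geometry of degree $a+b-2$, and its order can be any large multiple of $ab$. Each node lies on one line of size $a$ and one of size $b$. Since $B^TB$ has diagonal blocks $aI$, $bI$ and off-diagonal block $H$,
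\begin{equation}\label{gap}
\lambda_2(\Gamma)\ge\frac{a+b}2-\sqrt{\frac{(b-a)^2}4+(\sqrt a+\sqrt b)^2}.
\end{equation}

With three or more lines per node one can achieve $\sigma=\lambda_2$ exactly.

\begin{lemma}\label{exist}
Fix $r\ge3$ and $\epsilon>0$, and let $k$ be large. Let $\lambda$ be a multiple of $r-1$ with $\epsilon\le\lambda/k\le1-1/r-\epsilon$. For every large multiple $N$ of $(k!)^3$ there is an $r$-geometry of degree $k$ with $\sigma=\lambda_2=\lambda$.
\end{lemma}

\pf Put $\mu=k+r-\lambda$ and
\begin{align*}
u&=\lfloor\epsilon k/r^3\rfloor,& w&=\lambda/(r-1)-u,\\
a&=(r-1)u+w,& b&=\mu-(r-1)(r-2)u.
\end{align*}
Then $(r-1)a+b=k+r$. Also $\mu\ge(1/r+\epsilon)k$ and $a\le(1/r+\epsilon/r^2)k$. Hence $u,w,b,\mu-a$ and $\mu-b$ are all positive and of order $k$.

Write $N=(u+w)n$, so that $ab$ divides $n$. Split the nodes into sets $S$ and $T$ of sizes $un$ and $wn$, and take a family of $n$ \emph{mixed} lines. Nodes are assigned to lines by independent maps, each uniformly random among the maps with fibres of the stated size.

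(i) On $S$ use $r-1$ maps onto the mixed lines, with fibres of size $u$. Use one more map onto a new family of lines, with fibres of size $b$.

(ii) On $T$ use one map onto the mixed lines, with fibres of size $w$. Use $r-1$ more maps, each onto its own new family. Of these, $r-2$ have fibres of size $a$ and one has fibres of size $b$.

Every node now lies on $r-1$ lines of size $a$ and one of size $b$. Let $Z$ count the cycles of length two or four in the incidence multigraph. As in the configuration model \cite{Bollobas}, a fixed pattern with $p$ vertices and $q$ edges has an expected number $(\mathrm{const}+o_N(1))N^{p-q}$ of copies. Unions of overlapping cycles have $q>p$. So the mean of $Z$ has a finite limit, and its factorial moments tend to the powers of that limit. Thus $Z$ is asymptotically Poisson, and the probability of $Z=0$ stays bounded away from zero.

Two maps $\phi,\psi$ with the same domain define a random biregular bipartite multigraph with edges $(\phi(v),\psi(v))$. It is simple if $Z=0$, and it is uniform when conditioned on being simple. By \cite{BDH} we can therefore choose the maps so that $Z=0$ and all these graphs have second singular value at most $2\sqrt k$. Turning the lines into cliques gives an $r$-geometry of degree $k$.

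A node of $S$ has $(r-1)w$ neighbours in $T$, and a node of $T$ has $(r-1)u$ neighbours in $S$. Hence $1_S-|S|/N$ is an eigenvector of $G$ with eigenvalue $\lambda$, and $\sigma\le\lambda$.

If $f$ is orthogonal to $1_S$ and $1_T$, then $y=B^Tf$ sums to zero on every family of lines. In the expansion of $\|By\|^2$, the diagonal terms contribute at most $\max(a,b)\|y\|^2$. Each of the fewer than $2r^2$ cross terms $\sum_vy_{\phi(v)}y_{\psi(v)}$ is at most $2\sqrt k\|y\|^2$. For large $k$ we get $\|By\|^2\le\mu\|y\|^2$. Since $\|y\|^2=f^TBy$, it follows that $\|y\|^2\le\mu\|f\|^2$, that is, $\cE(f)\ge\lambda\|f\|^2$. So $\lambda=\lambda_2\le\sigma\le\lambda$. \eop

\subsection{The transition to modularity}

Define
\begin{equation}
E_0=\begin{cases}1-\beta+\beta L/4,&\beta\le\beta_c,\\ \sqrt{\beta(1-\beta)L},&\beta\ge\beta_c.\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Uniformly in $\beta$, one has $E_0\le E_{\min}\le(1+o(1))E_0$. Every optimal network satisfies
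\[
e=(1+o(1))\max(1,1/t),\quad Q\le\max(0,1-t)+o(1).
\]
If $t\le1-\epsilon$, then $\kappa$ is bounded by a constant depending only on $\epsilon$. In that range every optimal network has $C\ge1/\kappa-o(1)$ and $Q\ge1/(2\kappa-1)-o(1)$.
\end{theorem}

\pf Lemma~\ref{spec} gives $\gamma\sigma+e\ge1/(t^2e)+e$. On $e\ge1$ the right side has minimum $E_0/(1-\beta)$, attained only at $e=\max(1,1/t)$. The upper bound on $E_{\min}$ will therefore also give the formula for $e$. The statements on $C$ and $Q$ then follow from Lemma~\ref{mod}, because $R\le\kappa$ by (\ref{opt}) and (\ref{key}).

It suffices to construct, for $t\le1-\epsilon$ and $\xi=tk$, a network with
\begin{equation}\label{target}
\sigma,\lambda_2=\xi\,(1+O(1/k)),\qquad\lambda_N=k+O(1).
\end{equation}
By (\ref{red}) this bounds $\kappa$. For $t>1-\epsilon$, the network built for $1-\epsilon$ has energy $(1+O(\epsilon)+o(1))E_0$, and $\epsilon$ is arbitrary.

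Three elementary operations adjust the numbers of nodes and links. Deletions never increase $\lambda_N$. Adding or deleting a matching changes each eigenvalue by at most $2$. Deleting nodes at mutual distance at least three lowers $\lambda_2$ by at most $1$, as one sees by extending a zero-sum vector by zeros.

Suppose first that $t\ge1/10$. Apply Lemma~\ref{exist} with a fixed $r>\max(2,1/\epsilon)$, with $\lambda=\xi+O(1)$, and with $N+O_k(1)$ nodes. Delete the surplus nodes, chosen far apart, and restore the link count by adding a matching of $O_k(1)$ links. The result satisfies (\ref{target}).

Now let $t<1/10$. Put $j=\lfloor\xi\rfloor+2$, and choose $a+b=k+5-j$ with $|a-b|\le1$. Take $j$ copies of $\Gamma(a,b)$ on $n$ nodes, with $0\le jn-N=O_k(1)$. Choose a set $U$ of $\lfloor\xi n/j\rfloor$ nodes of $\Gamma$, and join the $j$ copies of each node of $U$ into a clique. Then $\lambda_N\le a+b+j=k+5$. Since $\beta$ is bounded away from $1$, we have $\xi N\to\infty$. Hence $y=j|U|/n$ equals $\xi(1+o_N(1))$.

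The mean degree is $k+3-j+y-y/j$, which lies between $k+1/j$ and $k+2$ for large $N$. Delete the surplus nodes, chosen far apart and outside the copies of $U$. By Vizing's edge-colouring theorem, the surplus links can be taken from three matchings inside the copies. By (\ref{gap}), each copy still has $\lambda_2\ge g:=k/3$. Cutting off one copy shows that $\sigma\le y(1+o_N(1))$.

To bound $\lambda_2$ from below, replace the Laplacian form of each copy by $g$ times the sum of squared deviations from its mean. Restore the deleted nodes, giving them these means as values. This leaves the form unchanged and cannot decrease $\min_\alpha\|f-\alpha\|^2$. In the copy index, the form splits into one block $g(I-J/n)$ and $j-1$ blocks $g(I-J/n)+j\Pi_U$, where $\Pi_U$ projects onto the coordinates in $U$. Its least nonzero eigenvalue is the smaller root of
\[
\pi(z)=g(y-z)-z(j-z).
\]
We have $\pi(y)<0$. At $z=y(1-4/g)$ we have $j-z<4$, so $\pi(z)>0$. Hence $\lambda_2\ge y(1-12/k)$, which proves (\ref{target}). \eop

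In the limit, the modularity of optimal networks thus vanishes for $t\ge1$ and is positive for $t<1$. The transition is continuous.

Theorem~\ref{T1} also allows a test of the ring of modules. Consider $q$ equal, equally spaced clusters, with $m$ links in total between neighbouring clusters and none between other clusters. The distance constraint fixes the spacing, and $W=mNq/(4\lfloor q^2/4\rfloor)$. The test vector $\exp(2\pi ix_v/D_{\max})$ gives $\lambda_2\le4m\sin^2(\pi/q)/N$. Since $E^2\ge4\beta(1-\beta)eW/N$,
\begin{equation}\label{ring}
\frac{E^2}{\beta(1-\beta)L}\ge\frac q{2\lfloor q^2/4\rfloor\sin^2(\pi/q)}.
\end{equation}
The right side exceeds $1.2$ for all $q\ge5$, and equals $4/3$ for $q=6$. For $\beta\ge\beta_c$ and large $k$, such rings miss the optimum by more than nine percent, however their modules are wired internally.

\subsection{The cascade}

The next lemma uses Hoffman's method of large cliques \cite{Hoffman}, as developed in \cite{Woo,KKY}. That theory shows that graphs with bounded least eigenvalue and large minimum degree are approximately unions of cliques. Exact decompositions are known for distance-regular graphs \cite{Bang}. Here the value of $\lambda_2$ forces both regularity and an exact decomposition.

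\begin{lemma}\label{rigid}
Fix $t\in(0,1)$ and $\delta>0$, and put $\rho=\lceil1/(1-t)\rceil$. Consider a sequence of networks with $k\to\infty$, $N/k\to\infty$, $\lambda_2/k\to t$ and $\lambda_N\le k+\rho+1-\delta$. All but finitely many of them are $\rho$-geometries.
\end{lemma}

\pf Put $R=\rho+1$. The positive semidefinite matrix $M=\lambda_NI-G$ agrees with $A$ off the diagonal. Its diagonal entries are $\nu_v=\lambda_N-d_v$.

\emph{Step 1: neighbourhoods.} Suppose that $d_v\ge k$ and that $\nu_w$ has mean at most $2R$ over the neighbours $w$ of $v$. For a constant $K$, let $X$ be the set of neighbours with $\nu_w\le K$. Then $|X|\ge(1-2R/K)k$. Since $|\partial X|\ge\lambda_2|X|(1-|X|/N)$, the mean degree inside $X$ is at most $(1-t+o(1))k$.

We have $1-t<1/(\rho-1)$. For large $K$, the density of non-links in $X$ therefore exceeds $1-1/(\rho-1)$ by a fixed amount. By the Erd\H os--Stone theorem \cite{ES}, for each fixed $s$ and large $k$ there are disjoint sets $X_1,\dots,X_\rho\subset X$ of size $s$ with no links between them. Evaluating $M$ on $1_v-s^{-1}\sum_i1_{X_i}$ gives
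\[
0\le\nu_v-2\rho+\rho(1+K/s).
\]
As $s$ is arbitrary, $\nu_v\ge\rho-o(1)$.

\emph{Step 2: regularity.} Suppose that $h>0$ nodes have degree above $k$. Because the mean degree is $k$, the total deficit $\sum_w(k-d_w)_+$ is at most $Rh$. Each deficient node has fewer than $k$ neighbours. So one of the $h$ nodes, say $v$, has neighbours with total deficit at most $Rk$. Since $\nu_w\le R+(k-d_w)_+$, Step 1 applies to $v$. It gives $\lambda_N=d_v+\nu_v\ge k+1+\rho-o(1)$, a contradiction. The network is therefore regular, and all $\nu_v$ equal some $\nu\le\rho+1-\delta$.

\emph{Step 3: lines.} Represent the nodes by vectors $\mathbf v$ with Gram matrix $M$. Fix a large $s$. We write $\approx$ for equality up to an error that tends to zero as $s\to\infty$, uniformly in the network.

For a clique $Y$ of size $s$, let $z_Y$ be the mean of its vectors. Then $\|z_Y\|^2\approx1$, and $\langle\mathbf u,z_Y\rangle\approx1$ for $u\in Y$. The vectors $\mathbf u-z_Y$, $u\in Y$, have Gram matrix $(\nu-1)(I-J/s)$. For every vector $y$ it follows that
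\[
\sum_{u\in Y}\langle\mathbf u-z_Y,y\rangle^2\le(\nu-1)\|y\|^2.
\]
If $y$ has bounded norm, then $\langle z_Y,y\rangle\approx\langle\mathbf u,y\rangle$ for some $u\in Y$. Taking $y=\mathbf v$ with $v\notin Y$ shows that $\langle z_Y,\mathbf v\rangle$ is always $\approx0$ or $\approx1$. Taking $y=z_{Y'}$ for another such clique then shows the same for $\langle z_Y,z_{Y'}\rangle$.

Define the line of $Y$ as $\{v:\langle\mathbf v,z_Y\rangle>1/2\}$, a set that contains $Y$. If $\langle z_Y,z_{Y'}\rangle\approx1$, then $\|z_Y-z_{Y'}\|\approx0$ and the two lines coincide. Choose one vector $z_\ell$ for each distinct line $\ell$. Distinct lines then have $\langle z_\ell,z_{\ell'}\rangle\approx0$.

A node with $j\ge1$ pairwise unlinked neighbours has $\nu\ge j/\nu$, by positivity of $M$. So neighbourhoods contain no large independent sets. By Step 1 and Ramsey's theorem, each neighbourhood contains $\rho$ disjoint cliques of size $s$ with no links between them. These give $\rho$ distinct lines through the node. If a node $v$ lay on $\rho+1$ lines, summing over them would give
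\[
\Bigl\|\mathbf v-\sum_\ell z_\ell\Bigr\|^2\approx\nu-\rho-1\le-\delta,
\]
which is impossible. Each node thus lies on exactly $\rho$ lines.

Finally put $\tilde{\mathbf v}=\mathbf v-\sum_{\ell\ni v}z_\ell$. Let $m_{uv}$ count the lines through two distinct nodes $u,v$. Then
\[
\|\tilde{\mathbf v}\|^2\approx\nu-\rho\le1-\delta,\qquad\langle\tilde{\mathbf u},\tilde{\mathbf v}\rangle\approx A_{uv}-m_{uv}.
\]
For large $s$, the Cauchy--Schwarz inequality shows that the integer $A_{uv}-m_{uv}$ has modulus below one. It is therefore zero, so the lines are cliques that partition the links. \eop

\begin{theorem}\label{T2}
Let $t$ lie in a fixed compact subinterval of $(0,1)$ that contains none of $\frac23,\frac34,\frac45,\dots$, and let $N$ be a multiple of $(k!)^3$. Then
\begin{equation}
\kappa=r+o(1),\qquad r=\max\Bigl(3,\Bigl\lceil\frac1{1-t}\Bigr\rceil\Bigr).
\end{equation}
If the interval lies in $(\frac12,1)$, then for all large $k$ and $N\ge N_0(k)$ every optimal network is an $r$-geometry. In that case $r\le\kappa\le r+O(1/k)$, and $\kappa=r$ exactly whenever $\sqrt{(k+r)/\gamma}$ is a multiple of $r-1$.
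\end{theorem}

\pf Let $\xi=\sqrt{(k+r)/\gamma}=tk+O(1)$, and let $\lambda$ be the nearest multiple of $r-1$. The network of Lemma~\ref{exist} has
\[
\gamma\sigma+e=\sqrt{\gamma(k+r)}\,(\lambda/\xi+\xi/\lambda).
\]
Hence $\kappa\le r+O(1/k)$, and $\kappa\le r$ if $\lambda=\xi$.

Now take any sequence of optimal networks with $k\to\infty$. Passing to a subsequence, we may assume that $t$ converges. By (\ref{opt}) and (\ref{key}) we have $\lambda_N\le k+\kappa\le k+r+o(1)$. By Theorem~\ref{T1}, $\lambda_2/k$ has the same limit as $t$.

If this limit exceeds $1/2$, Lemma~\ref{rigid} applies with $\rho=r$. The networks are then eventually $r$-geometries, and $k+\kappa\ge\lambda_N=k+r$.

If the limit is at most $1/2$, suppose that $\kappa\le3-\delta$ along a subsequence. By Lemma~\ref{rigid} these networks are eventually $2$-geometries. Let $a$ be the least size of a line. A cut link $uv$ on a line $\ell$ has $c_u+c_v\ge|\ell|$, so $c\ge a$. The two lines through any node have sizes that sum to $k+2$, so some line has size $k+2-a$. Each of its nodes has $a-1$ neighbours outside it. Using this line as a cut gives $\lambda_2\le a-1+o_N(1)$. Now (\ref{key}) yields $\sigma e\ge k+3-o_N(1)$, which contradicts (\ref{opt}). \eop

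In the limit of large $k$, the transitions therefore lie at
\begin{equation}
\beta_j=\frac4{4+(1-1/j)^2L},\qquad j=3,4,5,\dots
\end{equation}
As $\beta$ decreases through $\beta_j$, the number of cliques through every node rises from $j$ to $j+1$. The points $\beta_j$ accumulate at $\beta_c$.

\subsection{Costly wire}

For fixed $\beta$ one has $t\to0$ as $N\to\infty$, and a different constant appears.

\begin{theorem}\label{T3}
For every fixed $\beta\in(0,1)$ one has $\kappa=4+o(1)$. Every optimal network has $\lambda_N=k+2+o(1)$, $C\ge\frac12-o(1)$ and $Q\ge\frac13-o(1)$.
\end{theorem}

\pf Since $\kappa$ is bounded and $\gamma\to\infty$, eq.~(\ref{red}) gives $\lambda_2\le\sigma=o_N(1)$ for optimal networks. Using $c\ge2$ in (\ref{key}), we obtain
\[
k+\kappa\ge\lambda_N+2-o_N(1)\ge k+4-o_N(1).
\]
By Lemma~\ref{mod}, all claims follow once we show that $\kappa\le4+o(1)$.

\emph{Construction.} Choose a prime $a$ of order $k^{1/3}$ that does not divide $k+2$, and put $b=k+2-a$. Let $\xi=\sqrt{(k+4)/\gamma}$, which is of order $N^{-1/2}$ at fixed $k$. As $ab$ is coprime to $k+2$, there is an integer $m=\xi N/4+O_k(1)$ such that $ab$ divides $n=N/2-m(k+2)$.

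Take $\Gamma(a,b)$ on $n$ nodes. Greedily select $m$ lines of size $a$ whose union $U$ meets every line of size $b$ at most once, and delete their links. Take two copies of the result. For each selected line, join one of its nodes to the corresponding node in the other copy by a \emph{bridge}.

To a second node of each selected line, in copy $i=1,2$, attach an \emph{appendage}. It consists of $K_{k+2}$ with the links of a star with $s_i$ leaves removed, and it is attached by one link at the centre $w$ of that star. Choose $|s_1-s_2|\le1$ and
\[
s_1+s_2=k+5-a(a-1).
\]
For each selected line the net gain is $2(k+2)$ nodes and $k(k+2)$ links. The network therefore has $N$ nodes and exactly $kN/2$ links. Cutting the bridges gives $\sigma\le4m/N$.

\emph{The largest eigenvalue.} Bridges and attaching links form a matching. Their Laplacian is at most twice the projector onto their end nodes. Leave them out for the moment. Deleting a line replaces its block $J$ in $BB^T$ by $aI$, so on each copy $(k+2)I-G\succeq a\Pi_U\succeq2\Pi_U$. On an appendage, $(k+2)I-G$ is $J$ plus the Laplacian of the star. With $\epsilon=2/(\min_is_i-2)$,
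\[
\sum_{\text{leaves }v}\bigl[(f_w-f_v)^2+\epsilon f_v^2\bigr]\ge\frac{s_i\epsilon}{1+\epsilon}f_w^2\ge2f_w^2 .
\]
Adding the matching back gives $\lambda_N\le k+2+\epsilon=k+2+O(1/k)$.

\emph{The second eigenvalue.} Let $\cE_0$ be the Laplacian form of the intact $\Gamma$. Let $\bar f$ be the mean of $f$ on $\Gamma$, and let $P$ average over the lines of size $b$. Then $\cE_0\ge b\|f-Pf\|^2$. By (\ref{gap}), also $\cE_0\ge(a-2)\|f-\bar f\|^2$. The choice of $U$ gives
\begin{align*}
\|\Pi_U(f-\bar f)\|&\le\|f-Pf\|+b^{-1/2}\|Pf-\bar f\|\\
&\le(1+o(1))\sqrt{\cE_0/k}.
\end{align*}
The deleted links contribute at most $a\|\Pi_U(f-\bar f)\|^2=o(1)\cE_0$ to $\cE_0$.

Let $\cE_i$ be the form of half $i$ of the final network, including its appendages, and let $\bar f_i$ be the mean on its copy of $\Gamma$. We have shown that, on this half,
\[
\|\Pi_U(f-\bar f_i)\|^2\le\eta\,\cE_i,\qquad\eta=(1+o(1))/k.
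\]
Every appendage node is within three links of its point of attachment. Hence also $\|f-\bar f_i\|^2\le O_k(1)\cE_i$ on the whole half.

Let $\cE_3$ be the form of the bridges. The triangle inequality in $\mathbb R^m$ and the Cauchy--Schwarz inequality give
\begin{align*}
\sqrt m\,|\bar f_1-\bar f_2|&\le\sqrt{\eta\cE_1}+\sqrt{\cE_3}+\sqrt{\eta\cE_2}\\
&\le\sqrt{(1+2\eta)\cE(f)}.
\end{align*}
If $f$ has zero sum, then
\[
\|f\|\le\Bigl\|f-\frac{\bar f_1+\bar f_2}2\Bigr\|\le O_k(1)\sqrt{\cE(f)}+\frac{\sqrt N}2|\bar f_1-\bar f_2|.
\]
Since $m/N\to0$, this proves $\lambda_2\ge(1-o_N(1))\,\xi/(1+2\eta)$. Consequently $e\le(k+4+o(1))/\xi$ and
\[
\gamma\sigma+e\le2\sqrt{\gamma(k+4)}\,(1+o(1/k)).
\]
By (\ref{red}), $\kappa\le4+o(1)$. \eop

\section{Discussion and conclusions}

We have determined the minimum energy of the model of \cite{Brede} at large mean degree, together with structural properties shared by all its global optima. Three points follow for the numerical picture.

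First, the emergence of small network modules is confirmed. Its onset lies at $\beta$ of order $1/L$, so it moves with the size of the network. Above the onset, the single modular regime seen numerically splits into infinitely many phases, labelled by the number of cliques through a node.

Second, many network modules do not require many spatial clusters. By Lemma~\ref{space}, any configuration of any size can be collapsed onto two points without increasing its energy. The same proof works in Euclidean space of any dimension, with half spaces in place of half circles.

Third, the proofs identify the mechanism. The price of wire fixes the sparsest cut, which caps $\lambda_2$. The eigenratio can then be improved only by lowering $\lambda_N$, and a value of $\lambda_N$ close to $k$ forces clustering and small modules. Once the wire is limited, the demand for synchronization itself favours modularity.

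Several questions remain open. We have not made the thresholds on $k$ and $N$ explicit, so the theorems do not give the transition point at the small sizes simulated in \cite{Brede}. The divisibility condition in Theorem~\ref{T2} comes from our construction and is not needed in Theorems~\ref{T1} and \ref{T3}. At the points $\beta_j$ themselves, and in the crossover from $\kappa=3$ to $\kappa=4$, we have shown that $\kappa$ is bounded but have not determined its value.

\end{document}
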